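\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\kk{\mathbf{k}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\slalg}{\mathfrak{sl}}
\newcommand{\lalg}{\mathfrak{g}}
\newcommand{\nalg}{\mathfrak{n}}
\newcommand{\balg}{\mathfrak{b}}
\newcommand{\ualg}{\mathfrak{u}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cc}{\mathsf{C}}
\newcommand{\hh}{\mathsf{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
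\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Covering complexity of reductive groups]{Covering complexity of reductive groups beyond the logarithmic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jezernik and \v{S}penko proved that an irreducible representation $V$ of a complex reductive group $G$ is spanned by about $(\dim V/\dim U)\ln\dim V$ translates of any nonzero subspace $U$.
They asked whether, for connected $G$, the logarithm can be replaced by a constant, and even by the dimension of the flag variety.
We prove the sharp form of this for all representations with one-dimensional weight spaces: the factor is at most the dimension of the closed orbit in $\mathbf{P}(V)$.
This is optimal for the symmetric powers of $\SL_n(\C)$, and it settles the question for products of copies of $\SL_2(\C)$.
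The same argument gives the optimal factor $2$ for adjoint representations.
For an arbitrary irreducible representation of an arbitrary connected $G$ we replace $\ln\dim V$ by $O_G(1+\ln\ecc(\lambda))$, where $\ecc(\lambda)$ measures the imbalance of the highest weight and stays bounded along every ray.
Finally, the factor is less than $286$ for all irreducible representations of $\SL_3(\C)$, which answers a second question of Jezernik and \v{S}penko.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Additive diameters}
Let $G$ be a connected reductive group over $\C$ and let $V=V(\lambda)$ be its irreducible representation of highest weight $\lambda$.
For a nonzero subspace $U\leq V$, write $\diam^G_+(V,U)$ for the smallest $m$ such that $g_1U+\dots+g_mU=V$ for some $g_1,\dots,g_m\in G$.
This \emph{group-additive diameter} was introduced by Jezernik and \v{S}penko \cite{JS25} in connection with Waring-type problems.
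In \cite{JS26} they compare it with the dimension count by means of the \emph{covering complexity}
\[
  \cc(V)=\max_{0\neq U\leq V}\frac{\diam^G_+(V,U)}{\lceil \dim V/\dim U\rceil}.
\]
Their main theorem \cite[Theorem 3.2 and Proposition 3.7]{JS26}, which develops an averaging argument of Ingrosso \cite{Ing26}, says that for $\dim V\geq2$
\begin{equation}\label{eq:log}
  \diam^G_+(V,U)\leq\Bigl\lceil\frac{\dim V}{\dim U}\ln\dim V\Bigr\rceil
  \qquad\text{and}\qquad
  \cc(V)\leq 2+\ln\dim V .
\end{equation}
It holds for all compact groups as well, and the logarithm is needed when the group is allowed to vary.

For a fixed group the known lower bound is much smaller.
Let $P_\lambda$ be the stabilizer of the highest weight line.
Then by \cite[Theorem 5.2]{JS26}
\begin{equation}\label{eq:lower}
  \liminf_{k\to\infty}\cc\bigl(V(k\lambda)\bigr)\geq\dim G/P_\lambda .
\end{equation}
Question 7.9 of \cite{JS26} asks whether $\cc(V)$ is bounded in terms of $G$ alone, and if so, whether $\max(1,\dim G/B)$ is a bound.
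The evidence given there is that $\cc(V)=1$ for $\SL_2(\C)$, that $\cc(\Sym^k\C^3)<16$, and that $\cc(\slalg_n(\C))<18$.
We know of no other improvement on \eqref{eq:log} along an infinite family of representations of a fixed group.

\subsection{Sharp bounds}
Our first result removes the logarithm and identifies the constant that takes its place.
The \emph{PBW degree} of $V$ is the least $h$ such that $V$ is spanned by the images of a highest weight vector, or equivalently of a lowest one, under products of at most $h$ elements of the Lie algebra.
It is computed for all $\lambda$ in \cite{BBDF14}.

\begin{theoremx}[Theorem \ref{thm:sharp} and Lemma \ref{lem:reach}]\label{thm:A}
Let $V=V(\lambda)$ with $\dim V\geq2$, and let $h$ be its PBW degree.
If all weight spaces of $V$ are one-dimensional, one may instead take $h=\dim G/P_\lambda$.
Then any subspaces $U_1,\dots,U_m\leq V$ with
\[
  \dim U_1+\dots+\dim U_m>h(\dim V-1)
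\]
have translates whose sum is $V$.
In particular
\[
  \diam^G_+(V,U)\leq\Bigl\lceil h\,\frac{\dim V}{\dim U}\Bigr\rceil
  \qquad\text{and}\qquad
  \cc(V)\leq h .
\]
\end{theoremx}

This upper bound meets the lower bound \eqref{eq:lower}.
For $G=\SL_2(\C)^r$ it gives
\[
  \sup_V\cc(V)=r=\dim G/B,
\]
so both parts of the question have a positive answer for these groups.
It also gives
\[
  \cc(\Sym^k\C^n)\leq\min(k,n-1)
  \qquad\text{and}\qquad
  \cc(\lalg)\leq2
\]
for $\SL_n(\C)$ and for the adjoint representation of every simple group.
The constants $16$ and $18$ above both become $2$, and neither can be lowered further.

\subsection{Arbitrary highest weights}
For general $V$ the PBW degree grows linearly with $\lambda$, and a different method is needed.
Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $r\geq1$, and put
\[
  n_i=\langle\lambda,\alpha_i^\vee\rangle+1,
  \qquad
  n=\max_i n_i,
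  \qquad
  \ecc(\lambda)=\max_i\min\Bigl(n_i,\frac{n}{n_i}\Bigr).
\]
We call $\ecc(\lambda)$ the \emph{eccentricity} of $\lambda$.
It is large only if some coordinate is at once much larger than $1$ and much smaller than the largest coordinate.

\begin{theoremx}[Theorem \ref{thm:ecc}]\label{thm:B}
For every connected reductive group $G$ other than a torus there is a constant $C_G$ such that
\[
  \cc\bigl(V(\lambda)\bigr)\leq C_G\bigl(1+\ln\ecc(\lambda)\bigr)
  \qquad\text{for every dominant weight }\lambda .
\]
\end{theoremx}

Since $\ecc(\lambda)\leq\sqrt{\dim V(\lambda)}$, this contains \eqref{eq:log} up to a constant depending on $G$.
Unlike the dimension, the eccentricity stays bounded under dilation.
Thus $\cc(V(k\lambda))$ is bounded in $k$ for every $G$ and every $\lambda$, so none of the families in \eqref{eq:lower} has growing complexity.
It also follows that the complexity of the representations of a fixed group is bounded on average (Corollary \ref{cor:rays}).

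\subsection{The group \texorpdfstring{$\SL_3(\C)$}{SL(3,C)}}
For the smallest simple group not covered by Theorem \ref{thm:A} we can dispose of the eccentricity as well.
The following answers \cite[Question 7.8]{JS26}.

\begin{theoremx}[Theorem \ref{thm:sl3}]\label{thm:C}
Let $V$ be any irreducible representation of $\SL_3(\C)$.
Every subspace of dimension at least $\frac{31}{32}\dim V$ has diameter at most $64$, and $\cc(V)<286$.
\end{theoremx}

We do not settle \cite[Question 7.9]{JS26} for all groups.
Boundedness remains open along sequences of weights with $\ecc(\lambda)\to\infty$, and the constant $C_G$ that we obtain is far larger than $\dim G/B$.

\subsection{Reader's guide}
Section \ref{sec:dual} passes from sums to intersections and collects the tools used throughout.
The remaining sections are independent of each other.
In Section \ref{sec:sharp} we prove Theorem \ref{thm:A} by following a whole filtration through a sequence of degenerations.
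Theorems \ref{thm:B} and \ref{thm:C} use the scheme of growth and completion from \cite{JS26}, and what is new in them is the completion.
For $\SL_3(\C)$ it is carried out explicitly in Section \ref{sec:sl3}.
For general $G$ it is obtained in Section \ref{sec:modp} by reduction modulo a prime adapted to $\lambda$.

\section{Intersections of translates}\label{sec:dual}

The centre acts by scalars, so from now on $G$ is semisimple and simply connected.
Fix opposite Borel subgroups $B,B^-$ with $T=B\cap B^-$.
Their Lie algebras are $\balg,\balg^-,\mathfrak t$, the nilradicals are $\nalg,\nalg^-$, and $e_i,f_i$ are the Chevalley generators of $\lalg$.
We write $\Phi$ for the root system, $X$ for the weight lattice, $\rho$ for the half-sum of the positive roots, and $D=|\Phi^+|=\dim G/B$.
Every positive root or coroot has height at most $D$.
Enveloping algebras are denoted by $\UU$ and their standard filtrations by $\UU_{\leq j}$.

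It is more convenient to work in $M=V^*$.
This module is the twist of $V$ by a diagram automorphism, so it has the same complexity, PBW degree and eccentricity.

\subsection{Degeneration and growth}
Let $M$ be a finite-dimensional rational $G$-module.
Call a tuple $(W_1,\dots,W_m)$ of subspaces of $M$ \emph{concurrent} if
\[
  g_1W_1\cap\dots\cap g_mW_m\neq0\qquad\text{for all }g_1,\dots,g_m\in G.
\]
Let $\iota(W)$ be the least $m\geq1$ such that some $m$ translates of $W$ have zero intersection.
Taking annihilators gives $\diam^G_+(V,U)=\iota(U^\perp)$.
A \emph{degeneration} of $W$ is a point in the closure of its $G$-orbit in the Grassmannian.
The next lemma is a form of the Borel reduction of \cite[Proposition 2.3]{JS25}, and it holds over any algebraically closed field.

\begin{lemma}\label{lem:degen}
\leavevmode
\begin{enumerate}
\item A concurrent tuple stays concurrent when an entry is replaced by a degeneration, or when two entries are replaced by their intersection.
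\item Every subspace has a $B$-stable degeneration and a $B^-$-stable one.
\item If $W'$ is a degeneration of an intersection of $m$ translates of $W$, then $\iota(W)\leq m\,\iota(W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $g_j$, having nonzero intersection is a closed condition on the $W_j$.
So the concurrent tuples form a closed $G^m$-stable subset of a product of Grassmannians.
This gives the first half of (1), and the second half comes from taking two of the $g_j$ equal.
Part (2) is the Borel fixed point theorem.
Part (3) follows by applying (1) to a tuple of $m\,\iota(W')$ copies of $W$.
\end{proof}

The growth stage enters only through the following dual form of \cite[Proposition 7.1]{JS26}.

\begin{proposition}[Jezernik--\v{S}penko]\label{prop:growth}
Let $M$ be an irreducible complex representation of $G$ and let $0<\epsilon<1$.
If $\iota(W)\leq C_0$ whenever $\dim W\leq\epsilon\dim M$, then $\cc(M^*)\leq C_0(1+\ln(1/\epsilon))$.
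\end{proposition}

\subsection{Deep subspaces}\label{subsec:deep}
In this subsection the ground field $\kk$ is any algebraically closed field, and $L$ is a simple $G$-module of highest weight $\mu$.
Fix a nonempty set $I$ of simple roots.
The \emph{$I$-height} of an element of the root lattice is the sum of its coefficients at the roots in $I$, and the \emph{depth} of a weight $\nu$ of $L$ is the $I$-height of $\mu-\nu$.
Depth defines a grading $L=L_0\oplus\dots\oplus L_H$.
Let $R\leq B$ be the subgroup generated by the root subgroups of positive $I$-height, and let $\eta$ be the largest $I$-height of a root.
To $f\in L$ attach the polynomial map
\begin{equation}\label{eq:phi}
  \phi_f\colon R\to L_0,\qquad \phi_f(g)=\text{the component of $gf$ in $L_0$}.
\end{equation}
The following extends the grid argument of \cite[Lemma 7.5]{JS26}.

\begin{lemma}\label{lem:grid}
The map $f\mapsto\phi_f$ is injective, and for every real $t>0$
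\[
  \iota(L_{\geq t})\leq\bigl(\lfloor\eta H/t\rfloor+1\bigr)^{\dim R}.
\]
\end{lemma}

\begin{proof}
The group $R$ is the unipotent radical of a parabolic subgroup, and the opposite parabolic $P^-$ stabilizes $L_{\geq1}$.
If $\phi_f=0$ then $P^-Rf\subseteq L_{\geq1}$.
Since $P^-R$ is dense in $G$ and $L$ is simple, $f=0$.

Put $d=\dim R$ and identify $R$ with $\kk^d$ by multiplying its root subgroups in a fixed order.
Give each coordinate the $I$-height of its root as weight.
For $f\in L_j$ the map $\phi_f$ is then homogeneous of weight $j$.
Hence every $\phi_f$ has degree at most $H$, and if $f\in L_{\geq t}$ it has multiplicity at least $t/\eta$ at the identity.
As $\phi_f(g'g)=\phi_{gf}(g')$, for $g\in R$ and $f\in g^{-1}L_{\geq t}$ it has multiplicity at least $t/\eta$ at $g$.

Take $S\subseteq\kk$ with $|S|=\lfloor\eta H/t\rfloor+1$.
By the Schwartz--Zippel lemma with multiplicities \cite{DKSS13}, the multiplicities of a nonzero polynomial of degree at most $H$ at the points of $S^d$ add up to at most $H|S|^{d-1}$.
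This is less than $|S|^dt/\eta$, so $\bigcap_{g\in S^d}g^{-1}L_{\geq t}=0$.
\end{proof}

\section{Sharp bounds from filtrations}\label{sec:sharp}

When subspaces are intersected one at a time, a new subspace may lower the dimension by much less than its codimension, and this loss is the source of the logarithm in \eqref{eq:log}.
We keep a filtration whose bottom term is the current intersection and whose higher terms store the lost conditions.
We then show that the filtration has bounded length as long as its bottom term is nonzero.

The degeneration step below is a filtered version of the compressions used for monomial subschemes, see for example \cite{Eva05}.
The way in which it alternates with the intersection step is modelled on greedy balancing of vectors, in the spirit of \cite{BG81}.

\subsection{The reach of a representation}
Let $M$ be an irreducible complex representation of $G$ with a lowest weight vector $v_-$.

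\begin{definition}
An index $i$ is \emph{thin} if $f_ie_i$ acts by a scalar on each weight space of $M$.
Let $\mathcal E\leq\End(M)$ be spanned by the identity, the image of $\nalg$, and all powers $e_i^a$ with $i$ thin.
The \emph{reach} $\hh(M)$ is the least $h$ such that $\mathcal E^hv_-$ spans $M$.
\end{definition}

Diagram automorphisms permute the $e_i$, so $\hh(M)=\hh(M^*)$.

\begin{lemma}\label{lem:reach}
The reach of $M=V(\lambda)$ is at most its PBW degree.
If all weight spaces are one-dimensional, it is also at most $\dim G/P_\lambda$.
\end{lemma}

\begin{proof}
The first claim holds because $\UU_{\leq h}(\lalg)v_-=\UU_{\leq h}(\nalg)v_-$.

In the second case every index is thin.
Let $s_{i_d}\cdots s_{i_1}$ be a shortest word in the simple reflections that carries the lowest weight to the highest.
Its length $d$ is the number of positive roots not orthogonal to $\lambda$, which is $\dim G/P_\lambda$.
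Put $M^{(0)}=\C v_-$ and $M^{(k)}=\C[e_{i_k}]M^{(k-1)}$.
If $M^{(k-1)}$ is $\balg^-$-stable, then $M^{(k)}$ is stable under $\C e_{i_k}\oplus\balg^-$ by the Poincar\'e--Birkhoff--Witt theorem, and in particular its set of weights is stable under $s_{i_k}$.
By induction $M^{(d)}$ is $\balg^-$-stable and contains a highest weight vector, so it equals $M$.
\end{proof}

\subsection{Tame filtrations}
By a filtration $F$ we mean a chain $0=F_{-1}\leq F_0\leq F_1\leq\cdots$ of subspaces that ends at $M$.
Its \emph{mass} is
\[
  |F|=\sum_{j\geq0}\codim F_j .
\]
An operator $x$ is \emph{short} for $F$ if $xF_j\subseteq F_{j+1}$ for all $j$.
The short operators form a vector space.
Let $\mathcal B$ be the image of $\UU(\balg^-)$ in $\End(M)$.
We say that $F$ is \emph{tame} if its terms are $T$-stable and every element of $\mathcal E+\mathcal B$ is short for it.

Tameness survives two operations.
The first one takes in a new subspace.

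\begin{lemma}\label{lem:add}
Let $F$ be a tame $B^-$-stable filtration and let $W\leq M$ be $B$-stable.
Then
\[
  F'_j=F_{j-1}+(F_j\cap W)\qquad(j\geq0)
\]
is a tame filtration with $F'_0=F_0\cap W$ and $|F'|=|F|+\codim W$.
\end{lemma}

\begin{proof}
The terms of $F'$ are $T$-stable, and $F'_j\subseteq F_j\subseteq F'_{j+1}$.
An element of $\mathcal B$ preserves $F_j$, so it is short for $F'$.
An element $x\in\mathcal E$ is short for $F$ and preserves $W$, so
\[
  xF'_j\subseteq F_j+(F_{j+1}\cap W)=F'_{j+1}.
\]
Finally,
\[
  \dim F_j/F'_j=\dim F_j/F_{j-1}-\dim(F_j\cap W)/(F_{j-1}\cap W),
\]
and the sum of these numbers over $j\geq0$ is $\dim M-\dim W$.
\end{proof}

The second one restores stability under $B^-$.
It matters here that we degenerate along one simple root at a time.

\begin{lemma}\label{lem:sort}
The closure of the $G$-orbit of a tame filtration, taken in the variety of filtrations with the same dimensions, contains a tame $B^-$-stable filtration.
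\end{lemma}

\begin{proof}
Let $F$ be tame.
If it is stable under every $f_i$ we are done, so suppose that it is not stable under $f_i$.
Let $\mathcal X\leq\End(M)$ be the span of
\begin{itemize}
\item the image of $\lalg$ and the algebra $\mathcal B$,
\item the powers of $e_l$ for the thin indices $l\neq i$,
\item the algebra generated by $e_i$ and $f_i$, if $i$ is thin.
\end{itemize}
Then $\mathcal X\supseteq\mathcal E+\mathcal B$.
Each of the listed spaces is normalized by $\exp(tf_i)$, those in the second line because $[f_i,e_l]=0$.

Every element of $\mathcal X$ is short for $F$, and only the third line needs an argument.
The algebra there is spanned by the operators $e_i^a\pi$ and $f_i^a\pi$, where $\pi$ is a polynomial in $f_ie_i$ and $[e_i,f_i]$.
As $i$ is thin, $\pi$ is scalar on weight spaces and so preserves every $F_j$, while $e_i^a$ and $f_i^a$ are short.

It follows that $\mathcal X$ consists of short operators for each $\exp(tf_i)F$.
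Shortness is a closed condition, so the same is true for $F'=\lim_{t\to\infty}\exp(tf_i)F$.
Let $\omega$ be the tensor product of the Pl\"ucker vectors of the proper terms of $F$.
It is a weight vector with $f_i\omega\neq0$, and the corresponding vector for $F'$ is $f_i^a\omega$, where $a\geq1$ is maximal with $f_i^a\omega\neq0$.
This is again a weight vector, so $F'$ is $T$-stable and hence tame.
The weight has strictly decreased in a fixed finite-dimensional module, so after finitely many repetitions we reach a $B^-$-stable filtration.
\end{proof}

\subsection{The covering theorem}

\begin{theorem}\label{thm:sharp}
Let $V$ be irreducible with $N=\dim V\geq2$, and put $h=\hh(V)$.
If $U_1,\dots,U_m\leq V$ satisfy $\sum_j\dim U_j>h(N-1)$, then $g_1U_1+\dots+g_mU_m=V$ for some, and hence for generic, $g_1,\dots,g_m\in G$.
Consequently
\[
  \diam^G_+(V,U)\leq\Bigl\lceil\frac{hN}{\dim U}\Bigr\rceil
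  \quad\text{for all }0\neq U\leq V,
  \qquad\text{and}\qquad
  \cc(V)\leq h.
\]
\end{theorem}

\begin{proof}
Put $M=V^*$ and $W_j=U_j^\perp$, and suppose that $(W_1,\dots,W_m)$ is concurrent.
By Lemma \ref{lem:degen} we may assume that each $W_j$ is $B$-stable.

For $0\leq k\leq m$ we construct a tame $B^-$-stable filtration $F^{(k)}$ such that
\[
  |F^{(k)}|=\sum_{j\leq k}\codim W_j
  \qquad\text{and}\qquad
  \bigl(F^{(k)}_0,W_{k+1},\dots,W_m\bigr)\text{ is concurrent}.
\]
Start with $F^{(0)}_0=M$.
Given $F^{(k-1)}$, apply Lemma \ref{lem:add} with $W=W_k$ and then Lemma \ref{lem:sort}.
The mass goes up by $\codim W_k$.
The new bottom term is a degeneration of $F^{(k-1)}_0\cap W_k$, so concurrency persists by Lemma \ref{lem:degen}.

Let $F=F^{(m)}$.
The subspace $F_0$ is nonzero and $B^-$-stable, so it contains $v_-$.
By tameness $F_h\supseteq\mathcal E^hv_-$, that is $F_h=M$.
Therefore
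\[
  \sum_{j\leq m}\dim U_j=|F|=\sum_{j<h}\codim F_j\leq h(N-1),
\]
contrary to the hypothesis.
For the consequences, take $m=\lceil hN/\dim U\rceil$ copies of $U$ and note that $m\leq h\lceil N/\dim U\rceil$.
\end{proof}

\subsection{Families where the bound is optimal}

\begin{corollary}\label{cor:segre}
Let $G=\prod_i\SL_{m_i}(\C)$ and $V=\bigotimes_i\Sym^{k_i}\C^{m_i}$, with $m_i\geq2$, and put $d=\sum_i(m_i-1)$.
Then $\cc(V)\leq d$, and $\cc(V)\to d$ when the $k_i$ are all equal and tend to infinity.
In particular the supremum of $\cc$ over the irreducible representations of $\SL_2(\C)^r$ is $r$.
\end{corollary}

\begin{proof}
The weight spaces are spanned by single monomials, and $\dim G/P_\lambda\leq d$ with equality when all $k_i$ are positive.
Apply Theorem \ref{thm:sharp}, Lemma \ref{lem:reach} and \eqref{eq:lower}.
\end{proof}

The PBW degree is attained in the limit as well.

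\begin{corollary}\label{cor:pbw}
For $k\geq1$ we have $\cc(\Sym^k\C^n)\leq k$, and $\cc(\Sym^k\C^n)\to k$ as $n\to\infty$.
For every simple Lie algebra $\lalg$ we have $\cc(\lalg)\leq2$, and $\cc(\slalg_n(\C))\to2$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Every monomial of degree $k$ is obtained from $x_1^k$, up to a scalar, by at most $k$ operators $x_j\partial/\partial x_1$.
So the PBW degree of $\Sym^k\C^n$ is at most $k$.
The multiples of $x_1$ form a subspace $U$ with $\dim V/\dim U=(n+k-1)/k$.
Any $n-1$ translates of $U$ have a common projective zero, so its diameter is at least $n$, which gives the limit.

Let $\theta$ be the highest root of $\lalg$, and grade $\lalg$ by the eigenvalues of $\theta^\vee$.
The space $[\lalg,\lalg_{-\theta}]$ contains $\theta^\vee$ and all pieces of negative degree.
One more bracket produces $\sum_{j\neq0}(\lalg_j+[\lalg_j,\lalg_{-j}])$, which is a nonzero ideal.
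So the PBW degree is at most $2$.

In $\slalg_n(\C)$ let $U$ consist of the matrices supported on the first row and the last column, so that $\dim\slalg_n(\C)/\dim U=(n+1)/2$.
For each translate of $U$ there are a vector $v$ and a covector $\varphi$ such that every matrix $A$ with $Av=0$ and $\varphi A=0$ is orthogonal to that translate under the trace form.
For $n-2$ translates these conditions leave a space of dimension at least $4$, which contains a nonzero traceless matrix.
Hence the diameter of $U$ is at least $n-1$, and the limit is $2$.
\end{proof}

\section{Bounded complexity for \texorpdfstring{$\SL_3(\C)$}{SL(3,C)}}\label{sec:sl3}

We show that four translates of a small subspace have an intersection that degenerates to a deep subspace, after which Lemma \ref{lem:grid} applies.
The argument compares two polynomial models for the top layers of the representation.

\subsection{Sparse polynomials}
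We need a classical consequence of P\'olya's theorem on two-point interpolation \cite{Pol31}, whose proof we recall.

\begin{lemma}\label{lem:polya}
Let $P$ be a nonzero polynomial of degree $m$ over a field of characteristic zero.
Its Taylor expansions at $0$ and at $1$ together have at least $m+2$ nonzero coefficients.
\end{lemma}

\begin{proof}
Make $P$ monic and apply to its coefficients a $\Q$-linear map to $\R$ that fixes $1$.
This creates no new nonzero Taylor coefficients, so we may assume that $P$ is real.
Let $z_j$ be the number of distinct zeros of $P^{(j)}$ in $[0,1]$, and let $z'_j$ be the number of those in $\{0,1\}$.
Then $z_0\geq z'_0$, and Rolle's theorem gives $z_j\geq z_{j-1}-1+z'_j$ for $1\leq j\leq m$.
Since $z_m=0$ we get $\sum_{j\leq m}z'_j\leq m$.
So at most $m$ of the $2m+2$ coefficients vanish.
\end{proof}

\subsection{Completion}

\begin{theorem}\label{thm:sl3}
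Let $M=V(a,b)$ be an irreducible representation of $\SL_3(\C)$.
If $W\leq M$ and $\dim W\leq\frac1{32}\dim M$, then $\iota(W)\leq64$.
Hence $\cc(M)\leq64(1+\ln32)<286$.
\end{theorem}

\begin{proof}
The last claim follows from the first by Proposition \ref{prop:growth}.
By symmetry assume $a\geq b$, and by Lemma \ref{lem:degen} assume that $W$ is $B^-$-stable.
Grade $M$ by depth with respect to $I=\{\alpha_1\}$.
In the notation of Section \ref{subsec:deep} we have $H=a+b$ and $\eta=1$, and $R=\exp\ualg$ is abelian of dimension two.
Let $\ualg^-$ be the opposite of $\ualg$, and let $S\cong\SL_2(\C)$ be the subgroup belonging to $\alpha_2$.
It preserves the grading, $M_0\cong\Sym^b\C^2$, and $\ualg^-\cong\ualg^*\cong\C^2$.
Put $k=\lfloor a/2\rfloor$ and $c=\lfloor b/2\rfloor+1$.

\emph{The first model.}
The module $M$ is the quotient of $\UU(\nalg^-)$ by the left ideal generated by $f_1^{a+1}$ and $f_2^{b+1}$.
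Hence the action map $\Sym^j\ualg^-\otimes M_0\to M_j$ is an isomorphism for $j\leq a$.
For these $j$ identify $M_j$ with the forms of bidegree $(j,b)$ in $(x_1,x_2)$ and $(z_1,z_2)$.
Here $\ualg^-$ acts through multiplication by $x_1$ and $x_2$, and $S$ acts in the same way on both pairs of variables, with $f_2=x_2\partial/\partial x_1+z_2\partial/\partial z_1$.
The form $\delta=x_1z_2-x_2z_1$ is $S$-invariant.

Let $K=\C(x_1,x_2)$, let $\mathcal W\leq K[z_1,z_2]_b$ be the $K$-span of $W\cap M_{\leq k}$, and put $q=\dim_K\mathcal W$.
Choose $q$ elements of $W\cap M_{\leq k}$ that are independent over $K$.
Their products with the monomials in $x_1,x_2$ of degree at most $a-k$ are linearly independent elements of $W$.
Therefore
\[
  q\binom{a-k+2}{2}\leq\dim W\leq\frac{(a+1)(b+1)(a+b+2)}{64}\leq\frac{(a+1)^2(b+1)}{32}.
\]
The binomial coefficient exceeds $(a+1)^2/8$, so $4q\leq b$.

\emph{The shape of $\mathcal W$.}
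The forms $\varepsilon_i=\delta^{b-i}z_2^i$ with $0\leq i\leq b$ are a $K$-basis of $K[z_1,z_2]_b$.
The group generated by $B^-\cap S$ and the scalings of $(x_1,x_2)$ acts semilinearly, preserves $\mathcal W$, and multiplies each $\varepsilon_i$ by a character.
By uniqueness, each vector $\varepsilon_i+\sum_{i'\neq i}\gamma_{i'}\varepsilon_{i'}$ of the reduced echelon basis of $\mathcal W$ is multiplied by the same character as $\varepsilon_i$.
So a nonzero $\gamma_{i'}$ is homogeneous and killed by $f_2$, and is thus a scalar multiple of some $x_2^l$.
Comparing degrees in $x$ gives $l=i'-i$, and comparing weights for $S$ gives $l=i-i'$, a contradiction.
Hence $\mathcal W$ is spanned by $q$ of the forms $\varepsilon_i$.

\emph{The first intersection.}
Take $g\in S$ with $gz_2=z_1$, and put $W'=W\cap gW$.
Let $w=x_1z_2/\delta$, so that $w-1=x_2z_1/\delta$.
A nonzero $f\in W'\cap M_{\leq k}$ lies in $\mathcal W\cap g\mathcal W$.
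It therefore equals $\delta^bP(w)$ for a polynomial $P\in K[w]$ with at most $q$ nonzero Taylor coefficients at each of $0$ and $1$.
Lemma \ref{lem:polya} gives $\deg P\leq2q-2<b/2$.
So $\delta^c$ divides $f$ in $K[z_1,z_2]$, and by Gauss's lemma also in $\C[x_1,x_2,z_1,z_2]$.

\emph{The second model.}
In the multiplicity-free decomposition
\[
  \Sym^j\C^2\otimes\Sym^b\C^2=\bigoplus_{0\leq i\leq\min(j,b)}\Sym^{j+b-2i}\C^2
\]
the multiples of $\delta^c$ are exactly the sum of the terms with $i\geq c$.
Divisibility by $\delta^c$ is therefore respected by every $S$-equivariant map between two copies of this module.
One such map is $f\mapsto\phi_f$ from \eqref{eq:phi}, which embeds $M_j$ in $\Sym^j\ualg^*\otimes M_0$.
Thus, in suitable linear coordinates $y_1,y_2$ on $\ualg$, the polynomial $\phi_f$ is divisible by $(y_1z_2-y_2z_1)^c$ for every $f\in W'\cap M_{\leq k}$.

In this model $R$ acts by translating $(y_1,y_2)$, and it preserves $M_{\leq k}$.
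Take $1\neq u\in R$ and put $W''=W'\cap uW'$.
If $f\in W''\cap M_{\leq k}$, then $\phi_f$ is divisible by the $c$-th powers of two nonproportional irreducible polynomials, both linear in $z$.
Its degree in $z$ is $b<2c$, so $f=0$.

\emph{Conclusion.}
As $t\to0$, the translates of $W''$ by $\diag(t^2,t^{-1},t^{-1})$ converge to the span of the deepest nonzero components of the elements of $W''$.
Since $W''\cap M_{\leq k}=0$, this limit lies in $M_{\geq k+1}$.
Now $H\leq2a<4(k+1)$, so $\iota(M_{\geq k+1})\leq16$ by Lemma \ref{lem:grid}.
The subspace $W''$ is an intersection of four translates of $W$, and Lemma \ref{lem:degen} gives $\iota(W)\leq64$.
\end{proof}

\section{Completion by reduction modulo a prime}\label{sec:modp}

Near its highest weight, a representation with all coordinates of $\lambda$ large and comparable looks like a Verma module.
There a single vector generates a large $B^-$-module, so small $B^-$-stable subspaces are deep.
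For general $\lambda$ we create this situation by reducing modulo a prime $p$ for which the large coordinates are all of size about $p$ modulo $p$.

Throughout this section constants depend only on the root system.
We put $c=1/(16D)$ and write $\|x\|$ for the distance from $x$ to the nearest integer.
Depth is taken with respect to the set of all simple roots.

\subsection{Two inputs}
Let $\kk$ be algebraically closed of characteristic $p$.
When working over $\kk$ we keep the notation $G,\lalg,\nalg^-$ for the Chevalley group with the same root datum and its Lie algebras.
Let $L(\mu)$ be the simple $G$-module of highest weight $\mu$.
Call $\mu$ \emph{restricted} if $0\leq\langle\mu,\alpha_i^\vee\rangle<p$ for all $i$.
The first input consists of the following facts from \cite[Chapters II.3, II.6 and II.9]{Jan03}.

\begin{enumerate}
\item[(a)] If $\mu$ is restricted, then $L(\mu)$ is simple over $\lalg$ (Curtis), and $L(\mu+p\mu')\cong L(\mu)\otimes L(\mu')^{[1]}$ for dominant $\mu'$, where $[1]$ is the Frobenius twist (Steinberg).
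\item[(b)] If $L(\kappa)$ is a composition factor of the Weyl module of highest weight $\lambda$, then $\kappa+\rho\in w(\lambda+\rho)+p\Z\Phi$ for some $w$ in the Weyl group (linkage).
\item[(c)] Let $\widehat Z(\kappa)$ be the $X$-graded baby Verma module of highest weight $\kappa$.
It is a quotient of the Verma module $\Delta(\kappa)=\UU(\lalg)\otimes_{\UU(\balg)}\kk_\kappa$, and the two agree in depth less than $p$.
The highest weight of any graded composition factor of $\widehat Z(\kappa)$ is obtained from $\kappa$ by a sequence of steps
\[
  \kappa'\mapsto\kappa'-t\beta,
  \qquad \beta\in\Phi^+,\quad t>0,\quad t\equiv\langle\kappa'+\rho,\beta^\vee\rangle\pmod p
\]
(strong linkage for $G_1T$, see \cite[II.9.15]{Jan03}).
\end{enumerate}

The second input concerns Gr\"obner bases.
Order the PBW monomials of $\UU(\nalg^-)$, indexed by $a\in\Z_{\geq0}^{\Phi^+}$, by degree and then lexicographically.
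For a left ideal $K$, call a monomial \emph{standard} if it is not the leading monomial of an element of $K$.
The standard monomials are closed under lowering exponents, and those of degree at most $j$ give a basis of the image of $\UU_{\leq j}(\nalg^-)$ in $\UU(\nalg^-)/K$.
So the degree of growth of this image in $j$, the \emph{Gelfand--Kirillov dimension} of the quotient, is the largest size of a set of roots all of whose monomials are standard.
Aschenbrenner and Leykin \cite[Theorem 0.1]{AL09} prove the following over any field.

\begin{enumerate}
\item[(d)] If $K$ is generated by elements of degree at most $m$, then its leading monomials are generated, as a monomial ideal, in degree at most $2(m^2/2+m)^{2^{D-1}}$.
\end{enumerate}
What matters to us is that for fixed $D$ this bound is polynomial in $m$.

\subsection{Simple modules away from most walls}

\begin{proposition}\label{prop:modp}
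There are constants $A_0$ and $c_0>0$ with the following property.
Let $E\geq1$ and $p\geq(2E)^{A_0}$, let $\mu$ be restricted, and let $\xi\in\mu+\rho+pX$.
Suppose that $\Psi\subseteq\Phi$ is a root subsystem, possibly empty, such that
\begin{equation}\label{eq:walls}
  |\langle\xi,\beta^\vee\rangle|\leq DE\quad(\beta\in\Psi),
  \qquad
  \bigl\|\langle\xi,\beta^\vee\rangle/p\bigr\|\geq c\quad(\beta\in\Phi\setminus\Psi),
\end{equation}
and put $d=D-|\Psi^+|$.
Then every $W\leq L(\mu)$ with $\dim W<c_0p^d$ satisfies $\iota(W)\leq(32D^4+1)^D$.
\end{proposition}

\begin{proof}
Write $L=L(\mu)$, and call a weight $\kappa\leq\mu$ \emph{shallow} if its depth below $\mu$ is less than $cp$.
We extend the shallow part of $L$ to a module $\widetilde L$ whose growth can be computed, and deduce that vectors of small depth generate large $B^-$-modules.

\emph{Linked weights.}
Let $\Omega$ be the group generated by the reflections in $\Psi$, and put $Y=\{\xi-y\xi\mid y\in\Omega\}$.
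As $\Omega$ preserves $\Psi$, every $y\xi$ satisfies \eqref{eq:walls}.
Each $y$ is a product of at most $D$ reflections in $\Psi$, so the elements of $Y$ have height at most $D^3E$.

Consider a step as in (c) from $\kappa'=\mu-(\xi-y\xi)$, with $t<cp$.
Then $t\equiv\langle y\xi,\beta^\vee\rangle\pmod p$, which forces $\beta\in\Psi$.
For large $A_0$ we have $cp+DE<p$, so in fact $t=\langle y\xi,\beta^\vee\rangle$ and the step leads to $\mu-(\xi-s_\beta y\xi)$.
Consequently, if $\kappa\in\mu-Y$ is shallow, then every shallow highest weight of a composition factor of $\widehat Z(\kappa)$ lies in $\mu-Y$.

The multiplicities of these factors form a unitriangular matrix indexed by the shallow elements of $\mu-Y$.
Inverting it, we find that modulo terms of height at least $cp$
\begin{equation}\label{eq:char}
  \sum_\nu\dim L_{\mu-\nu}\,q^\nu\equiv\frac{P(q)}{\prod_{\beta\in\Phi^+}(1-q^\beta)},
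  \qquad
  P(q)=\sum_{\nu\in Y,\ \nu\geq0}m_\nu q^\nu,\quad m_0=1.
\end{equation}

\emph{The module $\widetilde L$.}
Let $K$ be the kernel of $\Delta(\mu)\to L$, and let $K'$ be the $\UU(\nalg^-)$-submodule generated by the part of $K$ of depth at most $D^3E$.
That part is $\balg$-stable, so $K'$ is a graded $\lalg$-submodule.
Put $\widetilde L=\Delta(\mu)/K'$.

The map $\widetilde L\to L$ is bijective on shallow weight spaces.
Otherwise a weight of $K/K'$ of least depth would be shallow.
It would then be a maximal weight of the corresponding subquotient of $\widehat Z(\mu)$, hence the highest weight of a composition factor, hence an element of $\mu-Y$.
This is impossible because its depth exceeds $D^3E$.

\emph{The growth of $\widetilde L$.}
Let $d'$ be the Gelfand--Kirillov dimension of $\widetilde L=\UU(\nalg^-)/K'$.
We claim that $d'\geq d$.
The left ideal $K'$ is generated in degree at most $D^3E$.
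By (d) there is a positive integer $Q\leq(2E)^{O(1)}$ such that whether the monomial with exponents $(a_\beta)$ is standard depends only on the numbers $\min(a_\beta,Q)$.
The character of $\widetilde L$, normalized as in \eqref{eq:char}, is therefore $\widetilde P(q)/\prod_\beta(1-q^\beta)$ with
\[
  \widetilde P(q)=\sum_a q^{\sum_\beta a_\beta\beta}\prod_{\beta\,:\,a_\beta<Q}(1-q^\beta),
\]
where $a$ runs over the standard exponents in $\{0,\dots,Q\}^{\Phi^+}$.
Each product has at least $D-d'$ factors, so $\widetilde P$ vanishes at $q=1$ to order at least $D-d'$.

All terms of $\widetilde P$ have height at most $D^2Q$.
If $A_0$ is large, both $D^2Q$ and $D^3E$ are less than $cp$, and \eqref{eq:char} gives $\widetilde P=P$.
Hence
\[
  \sum_\nu m_\nu\varphi(\nu)=0
\]
for every polynomial $\varphi$ on $X\otimes\R$ of degree less than $D-d'$.
On the other hand, by Chevalley's theorem the polynomial ring is generated as a module over its $\Omega$-invariants by elements of degree at most $|\Psi^+|$, see \cite[Chapter 3]{Hum90}.
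Invariants are constant on $\Omega\xi$, so every function on $\Omega\xi$, and thus on $Y$, is the restriction of a polynomial of degree at most $|\Psi^+|$.
For the indicator function of $0\in Y$ the sum above equals $m_0=1$.
So $|\Psi^+|\geq D-d'$, which is the claim.

\emph{Vectors of small depth.}
Let $0\neq f\in L$ be a weight vector of depth less than $cp/2$, and regard it as an element of $\widetilde L$.
By (a), the highest weight vector $v$ lies in $\UU_{\leq k}(\lalg)f$ for some $k$.
This holds in $\widetilde L$ as well, since the two modules are graded and agree in weight $\mu$.
As $\UU_{\leq k}(\lalg)$ is stable under brackets with $\nalg^-$, in $\widetilde L$ we have
\[
  \UU_{\leq j}(\nalg^-)v\subseteq\UU_{\leq k}(\lalg)\,\UU_{\leq j}(\nalg^-)f\qquad\text{for all }j.
\]
So $\UU(\nalg^-)f\leq\widetilde L$ has Gelfand--Kirillov dimension at least $d$.
There are thus $d$ roots whose PBW monomials send $f$ to linearly independent vectors.
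If all the exponents are less than $cp/(2D^2)$, these vectors are shallow and stay independent in $L$.
With $c_0=(c/(2D^2))^D$, the $\nalg^-$-submodule of $L$ generated by $f$ therefore has dimension at least $c_0p^d$.

\emph{Conclusion.}
By Lemma \ref{lem:degen} we may assume that $W$ is $B^-$-stable.
It is then spanned by weight vectors, and the previous step gives $W\subseteq L_{\geq cp/2}$.
The largest depth in $L$ is $H=\sum_{\beta\in\Phi^+}\langle\mu,\beta^\vee\rangle\leq D^2p$, and $\eta\leq D$.
Lemma \ref{lem:grid} yields $\iota(W)\leq(2D^3/c+1)^D=(32D^4+1)^D$.
\end{proof}

\subsection{Choosing the prime}
Fix a dominant weight $\lambda$, let $n_i$ and $n$ be as in the introduction, and put $E=\ecc(\lambda)$.
Let $\Phi_0$ be the root subsystem spanned by the simple roots with $n_i\leq E$.
The other simple roots have $n_i\geq n/E$.
So the numbers $n_\beta=\langle\lambda+\rho,\beta^\vee\rangle$ satisfy
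\begin{equation}\label{eq:sizes}
  0<n_\beta\leq DE\quad(\beta\in\Phi_0^+),
  \qquad
  n/E\leq n_\beta\leq Dn\quad(\beta\in\Phi^+\setminus\Phi_0).
\end{equation}

\begin{lemma}\label{lem:prime}
There is a constant $A_1$ such that if $n\geq(2E)^{A_1}$, then some prime $p\geq n/(2E)$ satisfies $\|n_\beta/p\|\geq c$ for all $\beta\in\Phi\setminus\Phi_0$.
\end{lemma}

\begin{proof}
Put $s=n/E$ and let $\beta\in\Phi^+\setminus\Phi_0$.
As $\tau$ runs over $[1/s,2/s]$, the number $n_\beta\tau$ runs over an interval of length at least $1$.
So $\|n_\beta\tau\|<2c$ for a proportion at most $8c$ of these $\tau$.
Since $8cD<1$, there is $x=1/\tau\in[s/2,s]$ with $\|n_\beta/x\|\geq2c$ for all such $\beta$.

By Ingham's theorem \cite{Ing37} the interval $[x,x+x^{2/3}]$ contains a prime $p$ once $x$ is large.
Using $n\leq2Ex$ we get
\[
  \Bigl|\frac{n_\beta}{p}-\frac{n_\beta}{x}\Bigr|\leq Dn\,x^{-4/3}\leq2DE\,x^{-1/3}.
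\]
As $x\geq(2E)^{A_1-1}$, the right-hand side is at most $c$ for large $A_1$.
\end{proof}

\subsection{Back to characteristic zero}

\begin{theorem}\label{thm:ecc}
There is a constant $C_G$ such that $\cc(V(\lambda))\leq C_G(1+\ln\ecc(\lambda))$ for every dominant weight $\lambda$.
\end{theorem}

\begin{proof}
Put $M=V(\lambda)$ and $d=D-|\Phi_0^+|$.
In the Weyl dimension formula, the factor belonging to $\beta$ is a weighted average of the $n_i$ over the support of $\beta$.
Hence $\dim M\leq n^D$ and $\dim M\leq E^Dn^d$.
Let $A=\max(A_0+1,A_1)$.
If $n<(2E)^A$, then \eqref{eq:log} gives $\cc(M)\leq2+AD\ln(2E)$ and we are done.

Otherwise take $p$ from Lemma \ref{lem:prime}, so that $p\geq(2E)^{A_0}$ and $\dim M\leq(2E^2)^Dp^d$.
Put
\[
  \epsilon=c_0(7DE^3)^{-D},\qquad C_0=(32D^4+1)^D.
\]
We show that $\iota(W)\leq C_0$ whenever $W\leq M$ and $\dim W\leq\epsilon\dim M$.
Since $\ln(1/\epsilon)=O(1+\ln E)$, the theorem then follows from Proposition \ref{prop:growth}.

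Extend the $p$-adic valuation to $\C$, with valuation ring $\mathcal O$ and algebraically closed residue field $\kk$.
Let $M_{\mathcal O}$ be the $\mathcal O$-span of a minimal admissible lattice in $M$, so that $\overline M=M_{\mathcal O}\otimes\kk$ is the Weyl module.
Finitely generated torsion-free $\mathcal O$-modules are free, so $W\cap M_{\mathcal O}$ is a direct summand of $M_{\mathcal O}$.
Its reduction $\overline W\leq\overline M$ therefore has the same dimension as $W$.

Fix a composition series of $\overline M$ and consider one of its factors.
By (a) it has the form $L(\kappa)=L(\mu)\otimes L(\mu')^{[1]}$ with $\mu$ restricted.
By (b) there is $w$ such that $\xi=w(\lambda+\rho)$ lies in $\mu+\rho+pX$.
Then \eqref{eq:walls} holds for $\Psi=w\Phi_0$, by \eqref{eq:sizes} and the choice of $p$.
Since $\kappa$ is a weight of $M$, we also have $\langle\mu',\alpha_i^\vee\rangle\leq Dn/p\leq2DE$, and so $\dim L(\mu')\leq(3DE)^D$.

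The subspace that $\overline W$ induces in $L(\kappa)$ has dimension at most $\dim W$.
Expanding its vectors in a basis of the second tensor factor, we see that it lies in $W_\kappa\otimes L(\mu')^{[1]}$ for a subspace $W_\kappa\leq L(\mu)$ with
\[
  \dim W_\kappa\leq(3DE)^D\dim W\leq(6DE^3)^D\epsilon\,p^d<c_0p^d.
\]
By Proposition \ref{prop:modp}, the $C_0$-tuples in $G(\kk)$ for which the translates of this induced subspace have zero intersection form a nonempty open set.

The variety $G^{C_0}$ is irreducible, so one tuple $(\bar g_j)$ works for all the composition factors.
Then $\bigcap_j\bar g_j\overline W$ induces zero in every factor and is itself zero.
The group $G(\kk)$ is generated by root elements, so each $\bar g_j$ lifts to some $g_j\in G(\mathcal O)$.
If $\bigcap_jg_jW$ were nonzero, it would contain a vector of $M_{\mathcal O}$ with nonzero reduction, and this reduction would lie in every $\bar g_j\overline W$.
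Hence $\iota(W)\leq C_0$.
\end{proof}

\begin{corollary}\label{cor:rays}
For all dominant $\lambda$ and $\mu$ we have $\sup_k\cc(V(k\lambda+\mu))<\infty$.
Moreover, for every $m$ the mean of $\cc(V(\lambda))$ over the dominant weights with all $n_i\leq m$ is at most $(r+1)C_G$.
\end{corollary}

\begin{proof}
Each coordinate of $k\lambda+\mu$ is either constant or linear in $k$, so the eccentricity is bounded.
For the second claim, $\ln\ecc(\lambda)\leq\sum_i\ln(m/n_i)$, and each summand has mean $\frac1m\ln(m^m/m!)\leq1$.
\end{proof}

\subsection{Questions}
By Theorem \ref{thm:ecc}, a family of unbounded complexity for a fixed group must have a coordinate that tends to infinity more slowly than the largest one.
Theorem \ref{thm:sharp} and Theorem \ref{thm:sl3} handle such weights for $\SL_2(\C)^r$ and $\SL_3(\C)$.
The next case is not covered by our methods.

\begin{question}
Is $\cc(V(k^2\omega_1+k\omega_2))$ bounded in $k$ for $\mathrm{Spin}_5(\C)$?
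\end{question}

The sharp constant is open already for $\SL_3(\C)$, where the supremum of $\cc$ now lies between $3$ and $286$.
The only use of thinness in Section \ref{sec:sharp} is in Lemma \ref{lem:sort}, to control the polynomials in $f_ie_i$.

\begin{question}
Let $V(\lambda)$ be any irreducible representation of dimension $N\geq2$.
Do subspaces $U_1,\dots,U_m$ with $\sum_j\dim U_j>(N-1)\dim G/P_\lambda$ always have translates that span $V(\lambda)$?
\end{question}

\begin{thebibliography}{BBDF14}

\bibitem[AL09]{AL09}
M.~Aschenbrenner and A.~Leykin, \emph{Degree bounds for Gr\"obner bases in algebras of solvable type}, J. Pure Appl. Algebra \textbf{213} (2009), 1578--1605.

\bibitem[BBDF14]{BBDF14}
T.~Backhaus, L.~Bossinger, C.~Desczyk and G.~Fourier, \emph{The degree of the Hilbert--Poincar\'e polynomial of PBW graded modules}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 959--963.

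\bibitem[BG81]{BG81}
I.~B\'ar\'any and V.~S. Grinberg, \emph{On some combinatorial questions in finite-dimensional spaces}, Linear Algebra Appl. \textbf{41} (1981), 1--9.

\bibitem[DKSS13]{DKSS13}
Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem[Eva05]{Eva05}
L.~Evain, \emph{On the postulation of $s^d$ fat points in $\mathbf{P}^d$}, J. Algebra \textbf{285} (2005), 516--530.

\bibitem[Hum90]{Hum90}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Ing37]{Ing37}
A.~E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. Oxford \textbf{8} (1937), 255--266.

\bibitem[Ing26]{Ing26}
E.~Ingrosso, \emph{A note on additive diameter}, arXiv:2609.06023 (2026).

\bibitem[Jan03]{Jan03}
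J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem[JS25]{JS25}
U.~Jezernik and \v{S}.~\v{S}penko, \emph{Additive diameters of group representations}, arXiv:2504.07573 (2025).

\bibitem[JS26]{JS26}
U.~Jezernik and \v{S}.~\v{S}penko, \emph{Additive diameters and covering complexity of irreducible representations}, arXiv:2609.03882 (2026).

\bibitem[P\'ol31]{Pol31}
G.~P\'olya, \emph{Bemerkung zur Interpolation und zur N\"aherungstheorie der Balkenbiegung}, Z. Angew. Math. Mech. \textbf{11} (1931), 445--449.

\end{thebibliography}

\end{document}
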